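\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title[A Short Proof of Homogenization with Periodic Mobility]{A Short Proof of Homogenization for the Allen-Cahn Equation with Periodic Mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morfe proved that the sharp interface limit of the Allen-Cahn equation with a periodic, gradient-dependent mobility is mean curvature flow with an averaged mobility. We give a short, elementary proof of this theorem. Rational normal directions, in which correctors need not exist, are eliminated by translating the test function and applying Baire's theorem. In the other directions, the correctors come from ordinary differential equations, one for each Fourier mode. A single explicit subsolution accounts for the formation of the phases, the initial condition, and the points where the normal is undefined.
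\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $W$ be a double-well potential with wells at $\pm1$, let $m$ be a positive function on $\T^d\times\R^d$, and let $u_0\in UC(\R^d;[-1,1])$. The subject of this paper is the limit $\epsilon\to0^+$ in the problem
\begin{equation}\label{E: AC}
\left\{\begin{array}{rl}
m(\epsilon^{-1}x,\epsilon Du^\epsilon)u^\epsilon_t-\Delta u^\epsilon+\epsilon^{-2}W'(u^\epsilon)=0 & \text{in } \R^d\times(0,\infty),\\
u^\epsilon=u_0 & \text{on } \R^d\times\{0\}.
\end{array}\right.
\end{equation}
Morfe \cite{morfe} showed that $u^\epsilon$ separates into two phases whose interface moves by the law $\overline m(n)V=\kappa$. Here $n$, $V$, and $\kappa$ are the normal, the normal velocity, and the mean curvature, and $\overline m$ is an explicit average of $m$. Our purpose is to give a simpler proof.

\subsection{Motivation}
Let $q$ be the standing wave, that is, the increasing solution of $\ddot q=W'(q)$ with $q(0)=0$ and $q(\pm\infty)=\pm1$. Following Barles and Souganidis \cite{BS}, one expects $u^\epsilon\approx q(\rho/\epsilon)+\epsilon\rho_tP(\rho/\epsilon,x/\epsilon)$, where $\rho$ is the signed distance to the interface. At a point with normal $e$, the corrector $P=P(s,y)$ should solve
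\begin{equation}\label{E: cell}
\mathcal L_eP=\big(\overline m(e)-m(y,\dot q(s)e)\big)\dot q(s)\quad\text{in }\R\times\T^d,
\end{equation}
where
\[
\mathcal L_eP=-\mathcal D_e\cdot\mathcal D_eP+W''(q(s))P,\qquad \mathcal D_e=e\partial_s+D_y.
\]
Testing \eqref{E: cell} against $\dot q$ gives
\begin{equation}\label{E: mobility}
\overline m(e)=c_W^{-1}\int_{\R\times\T^d}m(y,\dot q(s)e)\,\dot q(s)^2\,dy\,ds,\qquad c_W=\int_\R\dot q(s)^2\,ds.
\end{equation}

The difficulty, identified in \cite{morfe}, is that for rational $e$ the problem \eqref{E: cell} may not be solvable even approximately. Morfe therefore proves the law of motion only where the normal is irrational, the interface is nearly flat, or the normal is undefined, and then shows that these cases imply all the others. We keep this division into cases and replace the four technical parts of the argument.

\begin{itemize}
\item[(i)] \emph{Rational directions.} In \cite{morfe}, these are reached through inf-convolutions, Jensen's lemma, and fine properties of $BV$ functions. We translate the test function instead. If all the resulting contact normals are rational, Baire's theorem gives an open set of translations sharing one normal direction, and this produces a flat test function.

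\item[(ii)] \emph{Correctors.} In \cite{morfe}, penalized problems, heat kernels, and Schauder estimates are used to solve \eqref{E: cell} with an error at most $\nu\dot q$. We observe that an error at most $\nu$ is enough. One may then truncate the Fourier series of the right-hand side and solve finitely many ODE.

\item[(iii)] \emph{Local subsolutions.} We use one formula on one small cylinder. No graphs, cut-off functions, or gluing are needed.

\item[(iv)] \emph{Initialization.} In \cite{morfe}, the phases are generated by the flow of a modified ODE, and shrinking balls are treated afterwards. One explicit radial subsolution does both jobs here.
\end{itemize}

\subsection{Main result}
We assume that, for some constants $\theta$ and $\Theta$,
\begin{equation}\label{A: m}
m\in C(\T^d\times\R^d),\qquad 0<\theta\le m\le\Theta<\infty,
\end{equation}
and that $W\in C^2([-1,1])$ satisfies
\begin{equation}\label{A: W}
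\begin{gathered}
W(\pm1)=W'(\pm1)=0,\qquad W''(\pm1)>0,\\
W'>0\ \text{ in }(-1,0),\qquad W'<0\ \text{ in }(0,1).
\end{gathered}
\end{equation}
The function $\overline m:S^{d-1}\to[\theta,\Theta]$ defined by \eqref{E: mobility} is then continuous.

\begin{theorem}\label{T: main}
Assume \eqref{A: m} and \eqref{A: W}, and let $u_0\in UC(\R^d;[-1,1])$. For each $\epsilon>0$, let $u^\epsilon\in C(\R^d\times[0,\infty);[-1,1])$ be a viscosity solution of \eqref{E: AC}. Let $\bar u$ be the unique bounded viscosity solution of
\begin{equation}\label{E: effective}
\left\{\begin{array}{rl}
\overline m(\widehat{D\bar u})\bar u_t-\tr\big((\Id-\widehat{D\bar u}\otimes\widehat{D\bar u})D^2\bar u\big)=0 & \text{in }\R^d\times(0,\infty),\\
\bar u=u_0 & \text{on }\R^d\times\{0\}.
\end{array}\right.
\end{equation}
Then $u^\epsilon\to\pm1$ locally uniformly in $\{(x,t)\in\R^d\times(0,\infty)\mid\pm\bar u(x,t)>0\}$.
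\end{theorem}

This contains \cite[Theorem 1]{morfe}, where it is also assumed that $W\in C^3$, that $W''(0)<0$, and that $m$ is Lipschitz in its first variable. The last condition gives well-posedness of \eqref{E: AC}, which our argument does not use. The time $t=0$ has to be left out of the conclusion because $u^\epsilon(\cdot,0)=u_0$.

Apart from textbook facts, the only result we quote is the classical comparison principle for \eqref{E: effective}, stated as Theorem \ref{T: comparison} below.

\subsection{Related literature}
For constant mobility, convergence past singularities is due to Evans, Soner, and Souganidis \cite{ESS}; see also \cite{BSS}. From \cite{BS} we take the ansatz above, the device of lowering it by a multiple of $\epsilon$, and the use of balls at points where the normal is undefined. Barles and Da Lio \cite{BDL} localized that method and, as we do, built a rate of convergence into the definition of the phases. Freezing the corrector at a contact point is the idea of Evans's perturbed test function method \cite{evans}.

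The closest work is \cite{morfe}, which contains the only earlier proof of Theorem \ref{T: main} known to us. Our Theorem \ref{T: rational} is a version for sets of \cite[Theorem 2]{morfe}. The averaging in \cite{morfe} also rests on the fact that no nonzero integer vector is parallel to an irrational $e$, and the factorization of the linearized operator through $\dot q$ is used there as well.

Translating a test function in order to deal with a vanishing gradient is a familiar device, found in the work of Chen, Giga, and Goto \cite{CGG} and Barles and Georgelin \cite{BG}. Level set equations with finitely many singular directions were studied in \cite{OS,GSS,ishii}, and with countably many in \cite{morfe2}. We have not seen the translation device combined with Baire's theorem before.

The subsolution in Section \ref{S: balls} is a radial version of the one Fife and McLeod \cite{FM} used to prove the stability of traveling fronts, and Lemma \ref{L: FM} is their estimate. Related subsolutions are standard in the study of moving interfaces, where they are usually preceded by a separate generation step; see Chen \cite{chen} and Alfaro, Hilhorst, and Matano \cite{AHM}.

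\subsection{Outline of the paper}
Section \ref{S: strategy} reduces Theorem \ref{T: main} to two statements. The first, which concerns rational directions, is proved in Section \ref{S: rational}. The second is proved in Sections \ref{S: correctors}, \ref{S: contact}, and \ref{S: balls}, which treat correctors, contact points, and shrinking balls. Two short appendices contain a comparison lemma and the properties of $q$ that we need.

\subsection{Notation}
Space-time points are written $z=(x,t)$, and $D$ and $\Delta$ act in $x$. We put $\hat p=p/|p|$ for $p\ne0$, and $p^\perp$ is the orthogonal complement of $p$, so that $0^\perp=\R^d$. A vector is \emph{rational} if it lies in $\R\Z^d=\bigcup_{k\in\Z^d}\R k$, and \emph{irrational} otherwise. A \emph{cylinder} is a set $Q=\overline B\times[t_1,t_2]$ with $B$ a ball. Its parabolic boundary $\partial_pQ$ consists of its bottom and its side. Finally,
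\[
\mathcal N_\epsilon v=m(\epsilon^{-1}x,\epsilon Dv)v_t-\Delta v+\epsilon^{-2}W'(v).
\]

\section{Strategy of Proof}\label{S: strategy}

\subsection{Admissible Sets}
Write the equation in \eqref{E: effective} as $\bar u_t+F(D\bar u,D^2\bar u)=0$, where
\[
F(p,X)=-\overline m(\hat p)^{-1}\tr\big((\Id-\hat p\otimes\hat p)X\big)\qquad(p\neq0).
\]
Let $F^*$ and $F_*$ be the upper and lower semi-continuous envelopes of $F$. We will use that, for every $p\in\R^d$,
\begin{equation}\label{E: sign}
F^*(p,X)\ge0\quad\text{if }X\le0\text{ on }p^\perp.
\end{equation}
For smooth $\varphi$, the function
\[
G[\varphi]=\varphi_t+F^*(D\varphi,D^2\varphi)
\]
is upper semi-continuous. As usual, a lower semi-continuous function $w$ is a viscosity supersolution if $G[\varphi]\ge0$ at the local minima of $w-\varphi$, for all smooth $\varphi$. Subsolutions are defined symmetrically using $F_*$.

We say that a smooth function $\varphi$ \emph{touches} a set $\Gamma$ at $z\in\Gamma$ if the restriction of $\varphi$ to $\Gamma$ has a local maximum at $z$.

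\begin{definition}\label{D: admissible}
A relatively closed set $\Gamma\subseteq\R^d\times(0,\infty)$ is \emph{admissible} if the following hold at each $z_0=(x_0,t_0)\in\Gamma$:
\begin{itemize}
\item[(a)] If $\varphi$ touches $\Gamma$ at $z_0$ and $D\varphi(z_0)$ is irrational, then $G[\varphi](z_0)\ge0$.
\item[(b)] If $\varphi$ touches $\Gamma$ at $z_0$, $D\varphi(z_0)\ne0$, and $F(D\varphi(z_0),D^2\varphi(z_0))=0$, then $\varphi_t(z_0)\ge0$.
\item[(c)] $z_0$ is in the closure of $\Gamma\cap\{t<t_0\}$.
\end{itemize}
\end{definition}

\begin{theorem}\label{T: rational}
If $\Gamma$ is admissible, then the function equal to $0$ on $\Gamma$ and to $1$ elsewhere is a viscosity supersolution of $w_t+F(Dw,D^2w)=0$ in $\R^d\times(0,\infty)$.
\end{theorem}

\subsection{Steps of the Proof}
Let $\Omega$ be the set of points of $\R^d\times(0,\infty)$ that have a neighborhood in which $u^\epsilon\ge1-\epsilon^2$ for all small $\epsilon$. This set is open, and on each of its compact subsets the same inequality holds for all small $\epsilon$. Except in Section \ref{S: rational}, $\Gamma$ will denote its complement in $\R^d\times(0,\infty)$.

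\begin{prop}\label{P: main}
The set $\Gamma$ is admissible, and $\Omega\cup(\{u_0>0\}\times\{0\})$ is relatively open in $\R^d\times[0,\infty)$.
\end{prop}

\begin{proof}
Conditions (a) and (b) are Proposition \ref{P: contact}. If (c) failed at $z_0\in\Gamma$, then $U\cap\{t<t_0\}\subseteq\Omega$ for some neighborhood $U$ of $z_0$, and Corollary \ref{C: balls}(ii) would give $z_0\in\Omega$. The last assertion follows from Corollary \ref{C: balls}(i).
\end{proof}

We also need the following special case of a theorem of Giga, Goto, Ishii, and Sato \cite[Theorem 2.1]{GGIS}. It is the result that makes $\bar u$ unique.

\begin{theorem}\label{T: comparison}
Suppose that $F(p,X)$ is continuous in $\{p\ne0\}$, non-increasing in $X$, and bounded on bounded sets, and that $F^*(0,0)=F_*(0,0)=0$. Let $w_1$ and $w_2$ be bounded functions on $\R^d\times[0,\infty)$, upper and lower semi-continuous respectively, which are a sub- and a supersolution of $w_t+F(Dw,D^2w)=0$ for $t>0$. If there is a modulus of continuity $\omega$ such that $w_1(x,0)-w_2(y,0)\le\omega(|x-y|)$ for all $x,y\in\R^d$, then $w_1\le w_2$.
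\end{theorem}

Our $F$ meets these hypotheses because $\overline m$ is continuous and positive.

\begin{proof}[Proof of Theorem \ref{T: main}]
Let $\chi$ be the characteristic function of $\Omega\cup(\{u_0>0\}\times\{0\})$. By Proposition \ref{P: main} and Theorem \ref{T: rational}, $\chi$ is a lower semi-continuous supersolution. Since $\chi(\cdot,0)\ge u_0$,
\[
\bar u(x,0)-\chi(y,0)\le u_0(x)-u_0(y).
\]
As $u_0$ is uniformly continuous, Theorem \ref{T: comparison} gives $\bar u\le\chi$. Thus $\{\bar u>0\}\cap\{t>0\}\subseteq\Omega$, which proves the convergence to $1$.

The function $-u^\epsilon$ solves \eqref{E: AC} with data $m(y,-v)$, $W(-u)$, and $-u_0$, which again satisfy our assumptions. The corresponding standing wave, effective mobility, and effective solution are $-q(-s)$, $\overline m(-e)$, and $-\bar u$. This gives the convergence to $-1$.
\end{proof}

\section{Proof of Theorem \ref{T: rational}}\label{S: rational}

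The idea is to follow the height at which a test function meets $\Gamma$ as the test function is translated. If the contact normal keeps the same direction, this height does not change under tangential translations. All those translates then lie on the same side of $\Gamma$, and their envelope is flat.

\begin{proof}[Proof of Theorem \ref{T: rational}]
Let $\chi$ be the function in the statement, and suppose that $\chi-\varphi$ has a local minimum at $z_0$. If $z_0\notin\Gamma$, then $\varphi$ has a local maximum at $z_0$, and $G[\varphi](z_0)\ge0$ by \eqref{E: sign}. So assume that $z_0\in\Gamma$, in which case $\varphi$ touches $\Gamma$ at $z_0$. Suppose, for a contradiction, that $G[\varphi](z_0)<0$.

\emph{Step 1: Translation.} Subtracting $|z-z_0|^4$ from $\varphi$, we can choose a closed ball $K\subseteq\R^d\times(0,\infty)$ centered at $z_0$ such that $z_0$ is the only maximizer of $\varphi$ on $\Gamma\cap K$ and $G[\varphi]<0$ in a neighborhood of $K$. Put
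\[
\varphi^\xi(x,t)=\varphi(x+\xi,t),\qquad M(\xi)=\max_{\Gamma\cap K}\varphi^\xi.
\]
For all $\xi$ in a small closed ball $U\subseteq\R^d$ centered at $0$, we have $G[\varphi^\xi]<0$ in $K$, and the maximizers of $\varphi^\xi$ on $\Gamma\cap K$ are interior to $K$. By (a), $D\varphi^\xi$ is rational at each of them. Hence $U$ is covered by the countably many sets
\[
A_k=\{\xi\in U\mid D\varphi^\xi(z)\in\R k\text{ for some maximizer }z\text{ of }\varphi^\xi\},\qquad k\in\Z^d.
\]
These sets are closed, since $\Gamma\cap K$ is compact and limits of maximizers are maximizers. By Baire's theorem, some $A_k$ contains an open ball $V$. We take $k=0$ if $A_0$ has an interior point. Otherwise we shrink $V$ so that it does not meet $A_0$. In either case, for each $\xi\in V$ there is a maximizer $z_\xi$ with
\begin{equation}\label{E: same normal}
D\varphi^\xi(z_\xi)^\perp=k^\perp.
\end{equation}

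\emph{Step 2: $M$ is constant in the directions of $k^\perp$.} Let $\xi,\xi+h\in V$ with $h\in k^\perp$. By \eqref{E: same normal} and Taylor's formula,
\[
M(\xi+h)\ge\varphi^{\xi+h}(z_\xi)\ge M(\xi)-C|h|^2,
\]
where $C$ does not depend on $\xi$ or $h$. Exchanging $\xi$ and $\xi+h$ gives
\[
|M(\xi+h)-M(\xi)|\le C|h|^2.
\]
Thus $M$ has zero derivative along every segment in $V$ orthogonal to $k$, and so $M(\xi+h)=M(\xi)$.

\emph{Step 3: A flat test function.} Fix $\xi\in V$ and write $\psi=\varphi^\xi$ and $z_1=(x_1,t_1)=z_\xi$. By Step 2,
\begin{equation}\label{E: slide}
\psi(x+h,t)\le\psi(z_1)\quad\text{for all }(x,t)\in\Gamma\cap K\text{ and all small }h\in k^\perp.
\end{equation}
Taking $(x,t)=z_1$ shows that $D^2\psi(z_1)\le0$ on $k^\perp$. Since $G[\psi](z_1)<0$, it follows from \eqref{E: sign} and \eqref{E: same normal} that
\[
\psi_t(z_1)<0.
\]
Next, let $\Pi$ be the orthogonal projection onto $k^\perp$. Taking $h=-\Pi(x-x_1)$ in \eqref{E: slide} shows that
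\[
\tilde\psi(x,t)=\psi\big(x-\Pi(x-x_1),t\big)
\]
touches $\Gamma$ at $z_1$. Its gradient and time derivative at $z_1$ are those of $\psi$.

If $k\ne0$, then $D\tilde\psi(z_1)$ is a nonzero multiple of $k$ and $\Pi D^2\tilde\psi=0$. Hence (b) gives $\psi_t(z_1)\ge0$, a contradiction. If $k=0$, then $\tilde\psi(x,t)=\psi(x_1,t)$, which exceeds $\psi(z_1)$ when $t$ is slightly less than $t_1$. So $\Gamma$ has no points near $z_1$ with $t<t_1$, and this contradicts (c).
\end{proof}

\section{Approximate Correctors}\label{S: correctors}

Let $C_0$ be the space of continuous functions on $\R\times\T^d$ that tend to zero as $|s|\to\infty$, uniformly in $y$. Let $C_0^2$ consist of the $C^2$ functions whose derivatives of order at most two belong to $C_0$.

\begin{prop}\label{P: correctors}
Let $e\in S^{d-1}$ be irrational, and let $f\in C_0$ satisfy $\int_{\R\times\T^d}f\dot q\,dy\,ds=0$. For every $\nu>0$, there is a $P\in C_0^2$ such that $|\mathcal L_eP-f|\le\nu$ in $\R\times\T^d$.
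\end{prop}

\begin{proof}
For $k\in\Z^d$, put $\phi_k(s,y)=\exp(2\pi i\langle k,y-se\rangle)$. By the Stone-Weierstrass theorem, $f$ is a uniform limit of finite sums $\sum_kf_k(s)\phi_k(s,y)$ with $f_k\in C_c(\R;\mathbb C)$. Along such a sequence, $\int f_0\dot q\,ds\to0$ because $\dot q$ is integrable. Adding to $f_0$ a small multiple of a fixed bump function, we may assume that $\int f_0\dot q\,ds=0$. It is therefore enough to solve $\mathcal L_eP_k=f_k\phi_k$ with a complex-valued $P_k\in C_0^2$, for we can then sum over $k$ and take the real part.

We look for $P_k=g(s)\phi_k$. Since $\mathcal D_e\phi_k=2\pi i(k-\langle k,e\rangle e)\phi_k$, the equation becomes
\begin{equation}\label{E: ODE}
(L+\mu_k)g=f_k,\qquad L=-\partial_s^2+W''(q),\quad\mu_k=4\pi^2|k-\langle k,e\rangle e|^2.
\end{equation}
We need $g$, $\dot g$, and $\ddot g$ to be continuous and to vanish at infinity. From $L\dot q=0$ we obtain
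\begin{equation}\label{E: factor}
L(\dot qh)=-\dot q^{-1}\partial_s(\dot q^2\dot h).
\end{equation}

If $k\ne0$, then $\mu_k>0$ because $e$ is irrational. The operator $L$ with domain $H^2(\R)$ is self-adjoint in $L^2(\R)$. It is non-negative, since \eqref{E: factor} gives $\langle L(\dot qh),\dot qh\rangle=\int\dot q^2|\dot h|^2\,ds$ for $h\in C_c^2(\R)$. Hence \eqref{E: ODE} has a solution $g\in H^2(\R)$. The functions $g$ and $\dot g$ are continuous and vanish at infinity, and the equation shows that the same is true of $\ddot g$.

If $k=0$, take $g=\dot qh$, where $\dot h(s)=-\dot q(s)^{-2}\int_{-\infty}^sf_0\dot q$. By \eqref{E: factor}, $Lg=f_0$. Since $\int f_0\dot q\,ds=0$, the function $\dot h$ has compact support. Thus $g$ is a multiple of $\dot q$ near each end of $\R$, and it has the required decay.
\end{proof}

\section{Contact Points}\label{S: contact}

We now verify conditions (a) and (b) of Definition \ref{D: admissible} with the same subsolution. The last line of the proof uses Corollary \ref{C: balls}, which is proved independently in the next section.

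\begin{prop}\label{P: contact}
Suppose that $\varphi$ touches $\Gamma$ at $z_0$, that $D\varphi(z_0)\ne0$, and that either
\[
\text{\textup{(a)} } D\varphi(z_0)\text{ is irrational}\qquad\text{or}\qquad\text{\textup{(b)} } F(D\varphi(z_0),D^2\varphi(z_0))=0.
\]
Then $G[\varphi](z_0)\ge0$.
\end{prop}

\begin{proof}
Subtracting $\varphi(z_0)+|z-z_0|^4$, we may assume that $\varphi(z_0)=0$ and that $\varphi<0$ at the other points of $\Gamma$ near $z_0$. Let $\rho(\cdot,t)$ be the signed distance to $\{\varphi(\cdot,t)=0\}$, with the same sign as $\varphi$. Near $z_0$, the function $\rho$ is smooth and $|D\rho|=1$. At $z_0$,
\[
e:=D\rho=\widehat{D\varphi},\qquad a:=\rho_t=\frac{\varphi_t}{|D\varphi|},\qquad b:=\Delta\rho=\frac{\tr((\Id-e\otimes e)D^2\varphi)}{|D\varphi|}.
\]
Suppose that $G[\varphi](z_0)<0$, that is, $\overline m(e)a<b$. We will show that $z_0\in\Omega$, which is a contradiction.

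\emph{Step 1: The corrector.} There is an $\alpha>0$ such that, for every $\nu>0$, some $P\in C_0^2$ satisfies
\begin{equation}\label{E: corrector inequality}
\big(a\,m(y,\dot qe)-b\big)\dot q+\mathcal L_eP\le-\alpha\dot q+\nu\quad\text{in }\R\times\T^d.
\end{equation}
In case (a), take $\alpha=b-\overline m(e)a$ and apply Proposition \ref{P: correctors} to
\[
f=a\big(\overline m(e)-m(y,\dot qe)\big)\dot q,
\]
which is orthogonal to $\dot q$ by \eqref{E: mobility}. In case (b), we have $b=0$ and $a<0$, so we can take $\alpha=-\theta a$ and $P=0$.

By Lemma \ref{L: FM}, there are $C_*,\lambda>0$ such that $W''(q)+C_*\dot q\ge\lambda$. Set $\beta=\alpha/C_*$ and $\nu=\beta\lambda/2$, and fix $P$ as in \eqref{E: corrector inequality}. For $z$ near $z_0$ and $(s,y)\in\R\times\T^d$, define
\[
E(z,s,y)=\big(\rho_t(z)\,m(y,\dot qD\rho(z))-\Delta\rho(z)\big)\dot q+\mathcal L_{D\rho(z)}P-\beta W''(q).
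\]
Then
\[
E(z_0,s,y)\le-\beta\big(C_*\dot q+W''(q)\big)+\nu\le-\nu.
\]
This is why an unweighted error in Proposition \ref{P: correctors} is sufficient.

\emph{Step 2: The cylinder.} The function $\dot q$ and the second derivatives of $P$ are bounded, and $m$ is uniformly continuous on compact sets. Hence $E$ is continuous in $z$, uniformly in $(s,y)$. Fix a cylinder $Q\subseteq\R^d\times(0,\infty)$ centered at $z_0$, so small that $E\le-\nu/2$ for $z\in Q$ and $\rho<0$ on $(\Gamma\cap Q)\setminus\{z_0\}$. Since $\Gamma\cap\partial_pQ$ is compact, there is an $\eta>0$ such that
\begin{equation}\label{E: boundary}
\partial_pQ\cap\{\rho\ge-2\eta\}\subseteq\Omega.
\end{equation}

\emph{Step 3: The subsolution.} In $Q$, define
\[
v=q(s)+\epsilon\big(P(s,y)-\beta\big),\qquad s=\frac{\rho(x,t)+\eta}{\epsilon},\quad y=\frac x\epsilon.
\]
Choose $S$ so that $|P|\le\beta/2$ for $|s|\ge S$. Then $v\le q(s)-\beta\epsilon/2$ where $|s|\ge S$, and $v\le q(S)+O(\epsilon)$ elsewhere. Since $q$ tends to $-1$ exponentially, we find that for small $\epsilon$
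\[
v\le1-\epsilon^2\ \text{ in }Q,\qquad v\le-1\ \text{ in }Q\cap\{\rho\le-2\eta\}.
\]
Together with \eqref{E: boundary} and the definition of $\Omega$, this gives $v\le u^\epsilon$ on $\partial_pQ$ for small $\epsilon$.

Because $|D\rho|=1$, the following expansions hold uniformly in $Q\cap\{v>-1\}$:
\begin{align*}
\epsilon Dv&=\dot qD\rho+O(\epsilon),\qquad\epsilon v_t=\dot q\rho_t+O(\epsilon),\\
\epsilon\Delta v&=\epsilon^{-1}\ddot q+\dot q\Delta\rho+P_{ss}+2\langle D\rho,D_yP_s\rangle+\Delta_yP+O(\epsilon),\\
\epsilon^{-1}W'(v)&=\epsilon^{-1}W'(q)+W''(q)(P-\beta)+o(1).
\end{align*}
As $\ddot q=W'(q)$, they yield $\epsilon\mathcal N_\epsilon v=E(z,s,y)+o(1)$, which is negative for small $\epsilon$. By Lemma \ref{L: comparison}, $v\le u^\epsilon$ in $Q$. Therefore $u^\epsilon\to1$ uniformly in $Q\cap\{\rho>-\eta/2\}$. This set is a neighborhood of $z_0$, so $z_0\in\Omega$ by Corollary \ref{C: balls}(ii).
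\end{proof}

\section{Shrinking Subsolutions}\label{S: balls}

It remains to show that a ball in which $u^\epsilon$ is bounded below by a positive constant enters the phase $\Omega$ at once and survives for a definite time. The only property of $m$ used in this section is $\theta\le m\le\Theta$. Put $\tau=\theta/(2d)$.

\begin{prop}\label{P: balls}
Let $x_0\in\R^d$, $t_0\ge0$, $r>0$, and $c\in(0,1)$. If $u^\epsilon(\cdot,t_0)\ge c$ in $B(x_0,5r)$ for all small $\epsilon$, then $B(x_0,r)\times(t_0,t_0+\tau r^2)\subseteq\Omega$.
\end{prop}

\begin{proof}
We move the origin to $(x_0,t_0)$ and work in $\R^d\times[0,\tau r^2]$. Let $C_*$ and $\lambda$ be the constants that Lemma \ref{L: FM} associates with $c$, and set
\[
\sigma(t)=(1-c)\exp\Big(-\frac{\lambda t}{\Theta\epsilon^2}\Big),\qquad
R(t)=4r-\frac2\theta\int_0^t\Big(\frac dr+\frac{C_*\sigma(t')}{\epsilon}\Big)\,dt'.
\]
Since $\int_0^\infty\sigma\,dt=O(\epsilon^2)$, we have $2r\le R\le4r$ on $[0,\tau r^2]$ for small $\epsilon$. Define
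\[
v=q(\rho/\epsilon)-\sigma(t),\qquad\rho(x,t)=\frac{R(t)^2-|x|^2}{2R(t)}.
\]
The function $\rho$ is smooth everywhere and satisfies
\[
|D\rho|^2=1-\frac{2\rho}R,\qquad\Delta\rho=-\frac dR,\qquad\rho_t\le\frac{\dot R}2<0.
\]
In particular, $m\rho_t-\Delta\rho\le\theta\dot R/2+d/r=-C_*\sigma/\epsilon$. Moreover, $\rho W'(q(\rho/\epsilon))\le0$ by \eqref{A: W}, because $q(\rho/\epsilon)$ has the sign of $\rho$. Wherever $v>-1$, Lemma \ref{L: FM} now gives
\begin{align*}
\epsilon^2\mathcal N_\epsilon v&=\epsilon\dot q\,(m\rho_t-\Delta\rho)+\frac m\Theta\lambda\sigma+\big[W'(q-\sigma)-W'(q)\big]+\frac{2\rho}RW'(q)\\
&\le-C_*\sigma\dot q+\lambda\sigma+(C_*\dot q-\lambda)\sigma=0.
\end{align*}

At $t=0$, we have $v\le c$ everywhere. For $|x|\ge5r$ and small $\epsilon$, we also have
\[
v(x,0)\le q(-r/\epsilon)-(1-c)\le-1.
\]
Hence $v(\cdot,0)\le u^\epsilon(\cdot,0)$. For fixed $\epsilon$, the function $\sigma$ has a positive minimum on $[0,\tau r^2]$, so $v<-1$ for large $|x|$, uniformly in $t$. Lemma \ref{L: comparison}, applied in a large cylinder, shows that $v\le u^\epsilon$.

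Finally, $\rho\ge r/2$ for $|x|\le r$. Thus, for small $\epsilon$,
\[
u^\epsilon\ge q\Big(\frac r{2\epsilon}\Big)-\exp\Big(-\frac\lambda{\Theta\epsilon}\Big)\ge1-\epsilon^2\quad\text{in }B(0,r)\times[\epsilon,\tau r^2].\qedhere
\]
\end{proof}

\begin{corollary}\label{C: balls}
\textup{(i)} If $u_0(x_0)>0$, then $B(x_0,r)\times(0,\tau r^2)\subseteq\Omega$ for some $r>0$.

\textup{(ii)} Let $U\subseteq\R^d\times(0,\infty)$ be a neighborhood of $z_0=(x_0,t_0)$. If $u^\epsilon\to1$ locally uniformly in $U\cap\{t<t_0\}$, then $z_0\in\Omega$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{P: balls} with a small $r$. For (i), start at time $0$ with $c=u_0(x_0)/2$. For (ii), start at time $t_0-\tau r^2/2$ with $c=1/2$.
\end{proof}

\appendix

\section{Comparison with Classical Subsolutions}

All of our subsolutions are $C^2$, so comparison follows directly from the definition of a viscosity solution.

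\begin{lemma}\label{L: comparison}
Let $Q=\overline B\times[t_1,t_2]$ with $t_1\ge0$. Suppose that $v\in C^2(Q)$, that $v\le1$, and that $\mathcal N_\epsilon v\le0$ wherever $v>-1$. If $v\le u^\epsilon$ on $\partial_pQ$, then $v\le u^\epsilon$ in $Q$.
\end{lemma}

\begin{proof}
Let $\Lambda=\theta^{-1}\epsilon^{-2}\max|W''|$. If the conclusion fails, then, for a small $\delta>0$, the function $\exp(-\Lambda t)(v-u^\epsilon)-\delta/(t_2-t)$ has a positive maximum $M$ at an interior point of $Q$. At that point, $v>u^\epsilon\ge-1$, and
\[
\phi=v-\exp(\Lambda t)\Big(M+\frac\delta{t_2-t}\Big)
\]
touches $u^\epsilon$ from below. It has the same spatial derivatives as $v$, and $\phi_t<v_t-\Lambda(v-u^\epsilon)$. The supersolution inequality for $u^\epsilon$ then gives the contradiction
\[
0<\mathcal N_\epsilon v-\theta\Lambda(v-u^\epsilon)+\epsilon^{-2}\big(W'(u^\epsilon)-W'(v)\big)\le0.\qedhere
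\]
\end{proof}

\section{The Standing Wave}

By \eqref{A: W}, $\sqrt{2W(u)}$ lies between two positive multiples of $1-|u|$. Hence the solution of $\dot q=\sqrt{2W(q)}$ with $q(0)=0$ is defined on $\R$, has $\dot q>0$, and tends to $\pm1$ exponentially fast as $s\to\pm\infty$. Differentiating gives $\ddot q=W'(q)$ and $\dddot q=W''(q)\dot q$. In particular, $\dot q$, $\ddot q$, and $\dddot q$ decay exponentially.

\begin{lemma}\label{L: FM}
For each $c\in(0,1)$, there are $C_*,\lambda>0$ such that, for all $s\in\R$,
\[
W''(q(s))+C_*\dot q(s)\ge\lambda
\]
and, whenever $0\le\sigma\le1-c$ and $q(s)-\sigma\ge-1$,
\[
W'(q(s)-\sigma)-W'(q(s))\le\big(C_*\dot q(s)-\lambda\big)\sigma.
\]
\end{lemma}

\begin{proof}
On the compact set where $u\in[-1,1]$, $0\le\sigma\le1-c$, and $u-\sigma\ge-1$, consider the continuous function
\[
H(u,\sigma)=\int_0^1W''(u-\zeta\sigma)\,d\zeta.
\]
It equals $W''(u)$ if $\sigma=0$, and $(W'(u)-W'(u-\sigma))/\sigma$ otherwise. If $u=-1$, then $\sigma=0$ and $H=W''(-1)>0$. If $u=1$, then $H$ is $W''(1)$ or $-W'(1-\sigma)/\sigma$, and both are positive by \eqref{A: W}. Thus $W(u)$ is bounded away from zero on the compact set $\{H\le0\}$. For large $C_*$, the function $H(u,\sigma)+C_*\sqrt{2W(u)}$ is therefore positive everywhere, and it has a minimum $\lambda>0$. Taking $u=q(s)$ gives both inequalities.
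\end{proof}

\end{document}
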